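\documentclass{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{SA}[theorem]{Standing Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Complete models with prescribed marginals]{On the existence of complete models with prescribed marginals}
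\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A peacock is a family of probability measures that increases in convex order. A martingale is called complete if each local martingale of its canonical filtration is a constant plus a stochastic integral against it. B.~Dupire asked whether given call prices, i.e., a given peacock, can be reproduced by a complete model, and he solved the problem for smooth non-degenerate prices. We prove that a real peacock started in a point has a complete model whenever, on some initial time interval, it is weakly continuous and free of atoms. Neither assumption can be dropped. In fact, every martingale with these marginals becomes complete after a modification on an arbitrarily short initial interval that preserves all marginals, and the complete models form a dense $G_\delta$ set of calibrated models. The proof rests on a necessary and sufficient condition that applies to a class of peacocks in every dimension.
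\end{abstract}

\maketitle

\section{Introduction}

A \emph{peacock} is a family $(\mu_t)_{t\in[0,1]}$ of integrable probability measures that increases in convex order, see \cite{HPRY}. By H.~G.~Kellerer's theorem \cite{Kellerer}, real peacocks are exactly the families of one-dimensional marginals of martingales. They can be very irregular. The measures may be singular, their supports may have gaps, and they may jump in time. A peacock usually belongs to many martingales, which we call its \emph{calibrated models}.

\smallskip
This paper is concerned with the question whether one of the calibrated models is \emph{complete}, i.e., has a trivial initial $\sigma$-field and the predictable representation property in its own filtration. Our main result, Theorem~\ref{theo: main}, gives a positive answer for every real peacock that starts in a point and that is weakly continuous and atomless for small positive times. Apart from right-continuity, nothing is required at later times. Examples~\ref{ex: atoms} and \ref{ex: jumps} show that the answer can be negative if one of the two assumptions is removed, even when all marginals at positive times have bounded densities.

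\smallskip
The question comes from mathematical finance. A peacock carries the same information as the call prices $C(t,K)=\int(x-K)^+\mu_t(dx)$. In \cite{Dupire}, B.~Dupire asked for a price process that fits the call prices of all strikes and maturities while the market remains complete. His solution is the diffusion with local variance $2\partial_tC/\partial^2_{K}C$. It presupposes that this quotient makes sense and defines a well-behaved equation. In general no diffusion, indeed no continuous martingale, fits the prices (Example~\ref{ex: gaps}). In terms of $C$, we only assume continuity in $t$ and one derivative in $K$, and only for short maturities.

\smallskip
Many calibrated models have been constructed since. G.~Lowther \cite{LowtherFit,LowtherLim} found a canonical strong Markov model for every weakly continuous peacock. It need not be complete, because its jumps may have several possible targets. Explicit models are known under structural or smoothness conditions, see, e.g., \cite{HTT,HPRY,MadanYor}. For two marginals, the first being atomless, the left-curtain coupling of M.~Beiglb\"ock and N.~Juillet \cite{BJ} is binomial, and hence complete given its initial value. For general peacocks, the closest result we know is due to M.~Br\"uckerhoff, M.~Huesmann and N.~Juillet \cite{BHJ}. Their shadow martingales are calibrated and come with a canonical decomposition into laws with the representation property. However, the individual laws in this mixture need not be calibrated.

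\smallskip
By a theorem of J.~Jacod and M.~Yor \cite{JY}, the complete models are the extreme points of the set of \emph{all} martingale laws. The calibrated models form a compact convex subset, but extreme points of this subset need not be extreme in the larger set. We use Baire's theorem instead, which gives more than existence. Complete models are generic, and they can reproduce the law of any calibrated model exactly after an arbitrarily short time. For real peacocks that are atomless near zero, possibly discontinuous, we obtain an alternative: either there is no complete model, or all of these conclusions hold. This is part of Theorem~\ref{theo: equivalence}, which is not restricted to dimension one.

\smallskip
Section~\ref{sec: main} contains the results and the examples, and Section~\ref{sec: pf} the proofs.

\section{Complete Models with Prescribed Marginals} \label{sec: main}

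We work on path spaces. Fix $d\geq1$. For $0\le r<s\le1$, let $\Omega_{r,s}$ be the Skorokhod space of c\`adl\`ag functions $[r,s]\to\bR^d$, let $X$ be its coordinate process, and let $\cF^\circ_t\triangleq\sigma(X_u,\,r\le u\le t)$. We write $\cM_{r,s}$ for the convex set of laws on $\Omega_{r,s}$ under which $X$ is a martingale, and we omit the indices if $[r,s]=[0,1]$. The right-continuous version of $(\cF^\circ_t)$ is denoted by $(\cF_t)$, with $\cF_1=\cF_1^\circ$, and $X_{[r,s]}$ is the restriction of $X$ to $[r,s]$.

\begin{SA}
The family $\mu=(\mu_t)_{t\in[0,1]}$ consists of probability measures on $\bR^d$ with finite first moments. It increases in convex order, it is weakly right-continuous, and $\mu_0=\delta_{x_0}$.
\end{SA}

The set of \emph{calibrated models} is
\[
\cM(\mu)\triangleq\{P\in\cM\colon P\circ X_t^{-1}=\mu_t\text{ for all }t\in[0,1]\}.
\]
It is nonempty, see \cite{HR,Kellerer}. We endow it with the topology of weak convergence of the laws of $(X_t)_{t\in\bQ\cap[0,1]}$.

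\begin{definition}[Complete model]
A law $P\in\cM$ is \emph{complete} if $\cF_0$ is $P$-trivial and every $(\cF_t)$-local martingale $M$ is of the form
\[
M=M_0+\int_0^\cdot H_s\,dX_s
\]
with a predictable $X$-integrable process $H$.
\end{definition}

The Jacod--Yor theorem (\cite{JY}, \cite[Chapter~XI]{Jacod}) states that $P\in\cM$ is complete if and only if it is an extreme point of $\cM$. Here is our main result.

\begin{theorem} \label{theo: main}
Let $d=1$. Suppose that, for some $t_*\in(0,1]$, the measures $\mu_t$, $0<t\le t_*$, have no atoms and $t\mapsto\mu_t$ is weakly continuous on $[0,t_*]$. Then the following hold:
\begin{enumerate}
\item[\textup{(a)}] The set $\cM(\mu)$ contains a complete model.
\item[\textup{(b)}] For all $P\in\cM(\mu)$ and $\epsilon\in(0,1)$, there is a complete $Q\in\cM(\mu)$ such that $X_{[\epsilon,1]}$ has the same law under $Q$ and $P$.
\item[\textup{(c)}] The complete models form a dense $G_\delta$ subset of $\cM(\mu)$.
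\end{enumerate}
\end{theorem}

Part (b) shows that completeness does not narrow the range of prices of exotic options.

\begin{corollary}
In the setting of Theorem~\ref{theo: main}, let $\xi$ be a bounded Borel function of $X_{[\epsilon,1]}$ for some $\epsilon>0$, for instance a discretely monitored payoff. Then
\[
\{E^P[\xi]\colon P\in\cM(\mu)\}=\{E^Q[\xi]\colon Q\in\cM(\mu)\text{ is complete}\}.
\]
\end{corollary}

\begin{example}[Peacocks without continuous models] \label{ex: gaps}
Let $\zeta$ be any centered real random variable with an atomless law, and let $\mu_t$ be the law of $t\zeta$. Theorem~\ref{theo: main} applies, for instance when $\zeta$ lives on a Cantor set. If the support of $\zeta$ does not contain zero, there is no continuous calibrated model. Indeed, its sign would be constant on $(0,1]$, so that $|X|$ would be a martingale started in zero.
\end{example}

The next two examples show that both assumptions of Theorem~\ref{theo: main} are needed.

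\begin{example}[A continuous peacock with atoms] \label{ex: atoms}
Let $\mu_t=(1-t)\delta_0+\frac t2(\delta_{-1}+\delta_1)$. A calibrated model stays in zero up to a uniformly distributed time $T$ and is then absorbed in $\pm1$. The martingale property forces the sign to be symmetric and independent of $T$. Conditioning on $\{T\le1/2\}$ or on its complement preserves the martingale property. Hence, the only calibrated model is not complete.
\end{example}

\begin{example}[A discontinuous peacock with densities] \label{ex: jumps}
For $k\geq0$, set $t_k\triangleq2^{-k}$, $I_k\triangleq[4^{-k},2\cdot4^{-k}]$, $J\triangleq[-2,-1]$ and
\[
\nu_k\triangleq(1-p_k)\,\mathrm{Unif}(I_k)+p_k\,\mathrm{Unif}(J),\qquad p_k\triangleq\frac1{1+4^k}.
\]
This is the only centered mixture of the two uniform laws. Leaving the points of $J$ in place, and sending $x\in I_{k+1}$ to the mixture of $\mathrm{Unif}(I_k)$ and $\mathrm{Unif}(J)$ with mean $x$, gives a martingale coupling of $\nu_{k+1}$ and $\nu_k$. We therefore obtain a peacock by setting $\mu_0\triangleq\delta_0$ and $\mu_t\triangleq\nu_k$ for $t\in[t_k,2t_k)\cap[0,1]$.

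Suppose that $P\in\cM(\mu)$ is complete. Its paths are constant on each $[t_{k+1},t_k)$, see \eqref{eq: Jensen} below. By Lemma~\ref{lem: conditioning}~(i), the conditional law of $X_{t_k}$ given $\cF^\circ_{t_{k+1}}$ is extreme among the laws with mean $X_{t_{k+1}}$, so it charges at most two points. On $\{X_{t_{k+1}}\in I_{k+1}\}$ one of them lies in $J$. Thus, on $\{X_{t_{k+1}}\in I_{k+1},X_{t_k}\in I_k\}$, the value $X_{t_k}$ is a fixed Borel function of $X_{[0,t_{k+1}]}$. Consider
\[
A\triangleq\{X_{t_k}\in I_k\text{ for all }k\ge1\},\qquad P(A)\geq1-\sum_{k\ge1}p_k>0.
\]
By iteration, $X_{t_1}$ coincides on $A$ with an $\cF^\circ_{t_n}$-measurable variable $\zeta_n$, for every $n$. As $\cF_0$ is trivial, $\limsup_n\zeta_n$ is a.s. constant. Then $\nu_1$ has an atom, which is false. Hence, no calibrated model is complete.
\end{example}

We deduce Theorem~\ref{theo: main} from a result in arbitrary dimension. Let $\|\cdot\|$ be the total variation norm, i.e., the supremum of the integrals of Borel functions bounded by one.

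\begin{definition}[Forgetful peacock]
We call $\mu$ \emph{forgetful} if, for all $s\in(0,1]$ and $\eta>0$, there are $r\in(0,s)$ and $P\in\cM(\mu)$ such that $\mu_r$ has no atoms and
\begin{equation} \label{eq: forget}
\|P\circ(X_r,X_s)^{-1}-\mu_r\otimes\mu_s\|\le\eta.
\end{equation}
\end{definition}

It is enough to check this along a sequence $s\searrow0$. Indeed, if we follow $P$ up to time $s$ and continue with the conditional law of $X_{[s,1]}$ given $X_s$, then \eqref{eq: forget} holds with any later time in place of $s$.

\begin{theorem} \label{theo: equivalence}
Let $d\geq1$ and let $\mu$ be forgetful. Then \textup{(a)}, \textup{(b)} and \textup{(c)} from Theorem~\ref{theo: main} are equivalent to one another and to the following condition:
\begin{enumerate}
\item[\textup{(d)}] For all $c\in(0,1]$ and $\eta>0$, there are $b\in(0,c)$ and $P\in\cM(\mu)$ such that the law of $X_{[b,c]}$ under $P$ is a mixture $\int R\,\pi(dR)$ of extreme points of $\cM_{b,c}$ with
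\[
\int\sum_{y\in\Omega_{b,c}}R(\{y\})^2\,\pi(dR)<\eta.
\]
\end{enumerate}
These conditions hold if some $P\in\cM(\mu)$ satisfies
\begin{equation} \label{eq: variation}
\lim_{b\searrow0}P(X\text{ has finite variation on }[b,c])=0\quad\text{for all }c\in(0,1].
\end{equation}
\end{theorem}

On the real line, forgetfulness needs no continuity in time.

\begin{proposition} \label{prop: forget}
If $d=1$ and $\mu_t$ has no atoms for $0<t\le t_*$, then $\mu$ is forgetful.
\end{proposition}

\begin{example}[Several assets]
Suppose that $\mu$ agrees on some $[0,t_*]$ with the marginals of an $\bR^d$-valued L\'evy martingale of infinite variation that starts in zero and has absolutely continuous laws at positive times. Follow this process up to $t_*$ and continue with any calibrated model. Then \eqref{eq: variation} holds. For $2r\le s\le t_*$, the left side of \eqref{eq: forget} is at most
\[
\iint\|f(\cdot-x)-f(\cdot-x')\|_{L^1}\,\mu_r(dx)\mu_r(dx'),
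\]
where $f$ is the density of $\mu_{s/2}$. This tends to zero as $r\searrow0$. Hence, (a)--(c) hold.
\end{example}

\begin{example}[The role of the dimension]
Theorem~\ref{theo: main} itself fails in $\bR^4$. We adapt an example of G.~Pammer, B.~A.~Robinson and W.~Schachermayer \cite{PRS}. Let $\alpha$ and $\beta$ be continuous nondecreasing functions on $[0,1]$ that vanish exactly in zero, such that one of them is constant on each $[2^{-k-1},2^{-k}]$. Let $\mu_t$ be the equal mixture of the uniform laws on the centered circle of radius $\alpha(t)$ in $\bR^2\times\{0\}$ and on that of radius $\beta(t)$ in $\{0\}\times\bR^2$. This peacock is continuous and atomless for $t>0$. In a calibrated model, one of the two planar components is constant on each dyadic interval. Thus, the plane containing $X_t$ does not depend on $t>0$, and $\cF_0$ is not trivial.
\end{example}

\begin{remark}[Scope of the results]
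The complete models are not explicit, and we do not claim that they are continuous or Markovian. In (b), the unhedgeable risk of $P$, such as future volatilities or jump sizes, is resolved during $[0,\epsilon]$ by price movements that can be hedged. For peacocks with discontinuities accumulating at zero, (d) is not an explicit condition on $\mu$. Peacocks with atoms at all small times are not covered.
\end{remark}

\section{Proofs of Theorems~\ref{theo: main} and \ref{theo: equivalence}} \label{sec: pf}

After some preparations, we prove (a)~$\Longrightarrow$~(d), \eqref{eq: variation}~$\Longrightarrow$~(d) and (d)~$\Longrightarrow$~(b),~(c). As (b) and (c) each imply (a), this gives Theorem~\ref{theo: equivalence}. We then turn to dimension one.

\subsection{Extreme martingale laws}
Strict convexity of $x\mapsto\sqrt{1+|x|^2}$ and Jensen's inequality show that, for integrable $Y'$ and any $\sigma$-field $\mathcal A$,
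\begin{equation} \label{eq: Jensen}
Y=E[Y'\mid\mathcal A]\text{ has the same law as }Y'\quad\Longrightarrow\quad Y=Y'\text{ a.s.}
\end{equation}
Take a martingale indexed by $\bQ\cap[0,1]$ with marginals $\mu_t$. Its right limits form a c\`adl\`ag martingale with marginals $\mu_t$, by right-continuity of $\mu$, and by \eqref{eq: Jensen} the two agree at rational times. The martingale property passes to weak limits under uniform integrability. Consequently, $\cM(\mu)$ is compact and metrizable.

Set $D_{r,s}\triangleq(\bQ\cap[r,s])\cup\{r,s\}$. A \emph{test function at time} $u\in D_{r,s}$ is the sine or cosine of a finite sum $\sum_j\langle\lambda_j,X_{u_j}\rangle$ with $\lambda_j\in\bQ^d$ and $u_j\in D_{r,s}\cap[r,u]$. These countably many functions determine finite signed measures on $\cF^\circ_u$. Let $\cG_{r,s}$ be the countable set of all
\begin{equation} \label{eq: gain}
h\,(X^i_v-X^i_u),
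\end{equation}
where $i\le d$, $u<v$ are in $D_{r,s}$ and $h$ is a test function at time $u$. Let $\cH_{r,s}$ be the linear span of $\cG_{r,s}$ and the constants. A law belongs to $\cM_{r,s}$ if and only if all $X_u$, $u\in D_{r,s}$, are integrable and all elements of $\cG_{r,s}$ are centered. In particular, $\cM_{r,s}$ is a Borel set.

Let $R\in\cM_{r,s}$. We write $Z\perp\cG_{r,s}$ if $E^R[Z\gamma]=0$ for all $\gamma\in\cG_{r,s}$. If, in addition, $|Z|\le1$, then
\begin{equation} \label{eq: tilt}
\big(1\pm\tfrac12(Z-E^R[Z])\big)\cdot R\in\cM_{r,s}.
\end{equation}
Thus, a bounded $Z\perp\cG_{r,s}$ is orthogonal to \eqref{eq: gain} for \emph{all} $r\le u<v\le s$ and \emph{all} bounded $\cF^\circ_u$-measurable $h$. We call these more general expressions \emph{elementary gains}. The first lemma is the classical criterion of R.~G.~Douglas \cite{Douglas}, see also \cite{Yor}.

\begin{lemma} \label{lem: Douglas}
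For $R\in\cM_{r,s}$, the following are equivalent: $R$ is extreme; every bounded $Z\perp\cG_{r,s}$ is a.s. constant; $\cH_{r,s}$ is dense in $L^1(R)$.
\end{lemma}

\begin{proof}
The first property implies the second by \eqref{eq: tilt}. Conversely, if $R=(R_1+R_2)/2$ in $\cM_{r,s}$, then $dR_1/dR$ is bounded and orthogonal to $\cG_{r,s}$. The last two properties are equivalent by the Hahn--Banach theorem.
\end{proof}

\begin{lemma} \label{lem: conditioning}
Let $P\in\cM$ and $r<s$, and let $R_\omega$ be a regular conditional law of $X_{[r,s]}$ given $\cF^\circ_r$, so that a.s. $R_\omega\in\cM_{r,s}$.
\begin{enumerate}
\item[\textup{(i)}] If $P$ is extreme, then $R_\omega$ is a.s. extreme.
\item[\textup{(ii)}] If $R_\omega$ is a.s. extreme on $G\in\cF^\circ_r$, and $Z\perp\cG$ is bounded, then a.s. on $G$ we have $E[Z\mid\cF^\circ_s]=E[Z\mid\cF^\circ_r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
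(i) Let $\xi$ be a test function on $\Omega_{r,s}$. Choose $H_k\in\cH$ with $\sum_kE|\xi-H_k|<\infty$. This bound persists for $H_k'\triangleq E[H_k\mid\cF_s^\circ]$, which is obtained by stopping the gains at $s$. Hence, a.s. $E[|\xi-H'_k|\mid\cF^\circ_r]\to0$. Once $X_{[0,r]}$ is frozen, $H'_k$ is a constant plus a finite sum of elementary gains on $\Omega_{r,s}$. Therefore, for a.e. $\omega$, every bounded centered $z\perp\cG_{r,s}$ under $R_\omega$ is orthogonal to all test functions, and so vanishes. Now apply Lemma~\ref{lem: Douglas}.

(ii) Write $E[Z\mid\cF^\circ_s]=z(X_{[0,r]},X_{[r,s]})$ with $z$ bounded and Borel. For $\gamma\in\cG_{r,s}$ and bounded $\cF^\circ_r$-measurable $k$, the product $k\gamma$ is an $\cF_s^\circ$-measurable elementary gain, so that $E[k\gamma z]=E[k\gamma Z]=0$. Thus, for a.e. $\omega$, we have $z(\omega_{[0,r]},\cdot)\perp\cG_{r,s}$ under $R_\omega$. On $G$, Lemma~\ref{lem: Douglas} shows that this function is $R_\omega$-a.s. equal to its mean.
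\end{proof}

The next lemma is a case of the integral representation of H.~von Weizs\"acker and G.~Winkler \cite{WW}. We include a short proof.

\begin{lemma} \label{lem: Choquet}
Every $P\in\cM_{r,s}$ is a mixture $\int R\,\pi(dR)$ of extreme points of $\cM_{r,s}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of laws $\pi$ of random probability measures on $\Omega_{r,s}$ with mean $P$. It is tight and closed, hence compact. For $\gamma\in L^1(P)$, the map $\pi\mapsto\int|E^R[\gamma]|\,\pi(dR)$ is continuous on $\Pi$, because approximating $\gamma$ in $L^1(P)$ by bounded continuous functions approximates this map uniformly. Therefore, $\Pi_0\triangleq\{\pi\in\Pi\colon\pi(\cM_{r,s})=1\}$ is compact, and it contains $\delta_P$.

Take continuous functions $|f_n|\le1$ that separate probability measures. The function $\Phi(R)\triangleq\sum_n2^{-n}E^R[f_n]^2$ is continuous and strictly convex. Let $\pi$ maximize $\int\Phi\,d\pi$ over $\Pi_0$. The non-extreme points of $\cM_{r,s}$ are the image of the Borel set $\{(R_1,R_2)\in\cM_{r,s}^2\colon R_1\ne R_2\}$ under the midpoint map. So they form an analytic set, on which this map has a universally measurable right inverse by the Jankov--von Neumann theorem \cite[Theorem~18.1]{Kechris}. If $\pi$ charged this set, replacing each of its points by $R_1$ or $R_2$ with equal probability would strictly increase $\int\Phi\,d\pi$ within $\Pi_0$.
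\end{proof}

An extreme point of $\cM_{r,s}$ has a deterministic starting point, as conditioning on $\{X_r\in A\}$ preserves the martingale property. Let $P=\int R\,\pi(dR)$ be a mixture of extreme points, let $\nu\triangleq P\circ X_r^{-1}$, and let $\lambda$ be the Lebesgue measure on $[0,1)$. Disintegrating $\pi$ with respect to the starting point and using \cite[Lemma~3.22]{Kallenberg}, we find a Borel kernel $(x,u)\mapsto K_{x,u}$ that maps $\nu\otimes\lambda$ to $\pi$, such that $K_{x,u}$ is extreme and starts in $x$ for $\nu\otimes\lambda$-a.e. $(x,u)$. We call $K$ a \emph{parametrization} of the mixture. Note that $\int_0^1K_{x,u}\,du$ is a version of $P(\,\cdot\mid X_r=x)$.

\subsection{Proof of (a) $\Longrightarrow$ (d) and of \eqref{eq: variation} $\Longrightarrow$ (d)}
Fix $c$ and $\eta$, and let $P\in\cM(\mu)$ be complete. Forgetfulness provides $r\in(0,c)$ such that $\mu_r$ has no atoms. Take a finite Borel partition $(A_i)$ of $\bR^d$ with $\sum_i\mu_r(A_i)^2<\eta$. For $b\in(0,r)$, let $\pi$ be the distribution of the conditional law of $X_{[b,c]}$ given $\cF^\circ_b$. It is carried by extreme points, by Lemma~\ref{lem: conditioning}~(i), and
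\[
\int\sum_yR(\{y\})^2\,\pi(dR)\le\sum_iE\big[P(X_r\in A_i\mid\cF^\circ_b)^2\big].
\]
Since $\cF_0$ is trivial, the right side tends to $\sum_i\mu_r(A_i)^2$ as $b\searrow0$. This proves (d).

For the second implication, we show that every atom $y$ of a law $R\in\cM_{b,c}$ is a path of finite variation. Let $p\triangleq R(\{y\})>0$ and $C\triangleq E^R|X_c|$. For a partition $b=u_0<\dots<u_n=c$, set
\[
B_i\triangleq\{X_{u_j}=y(u_j)\text{ for }j\le i\},\qquad p_i\triangleq R(B_i),\qquad m_i\triangleq E^R[X_c\1_{B_i}]=p_i\,y(u_i).
\]
The sets $B_i$ decrease, so that $\sum_i|m_{i+1}-m_i|\le C$. As $p_i\geq p$ and $|m_i|\le C$,
\[
\sum_i|y(u_{i+1})-y(u_i)|\le\sum_i\Big(\frac{|m_{i+1}-m_i|}{p}+\frac C{p_{i+1}}-\frac C{p_i}\Big)\le\frac{2C}p.
\]
Now let $P$ satisfy \eqref{eq: variation}, and decompose the law of $X_{[b,c]}$ by Lemma~\ref{lem: Choquet}. The integral in (d) is at most $P(X\text{ has finite variation on }[b,c])$, which is less than $\eta$ for small $b$.\qed

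\subsection{Proof of (d) $\Longrightarrow$ (b), (c)}
For $Q\in\cM(\mu)$ and bounded $\xi$, define the hedging error
\begin{equation} \label{eq: error}
e_\xi(Q)\triangleq\inf_{H\in\cH}E^Q|\xi-H|=\sup\big\{E^Q[\xi Z]\colon|Z|\le1,\ E^Q[Z]=0,\ Z\perp\cG\big\}.
\end{equation}
The equality is the Hahn--Banach theorem. The following lemma is the main step.

\begin{lemma} \label{lem: key}
Let $\mu$ be forgetful and assume \textup{(d)}. Let $P\in\cM(\mu)$ and $\epsilon,\eta\in(0,1)$, and let $\xi$ be a Borel function of $X_{[\epsilon,1]}$ with $|\xi|\le1$. Then there is a $Q\in\cM(\mu)$ such that $X_{[\epsilon,1]}$ has the same law under $Q$ and $P$, and $e_\xi(Q)\le5\eta$.
\end{lemma}

The idea is to follow an extreme law that is selected by a uniform variable $U$ read off the initial piece of the path. Extracting randomness from the past is a familiar device, cf., e.g., \cite{BL}. Here $U$ has to meet two demands. It must be exactly independent of the current position, to preserve the marginals, and its effect on $\xi$ must be almost hedgeable. We take for $U$ the sum modulo one of two variables, one for each demand.

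\begin{proof}
We choose times $0<a<b<c<\epsilon$ in decreasing order. Set $m\triangleq E^P[\xi]$, and write $\oplus$ for addition modulo one.

\smallskip
\emph{Step 1: The interval $[c,1]$.}
Take $c\in(0,\epsilon)$ and $P^1\in\cM(\mu)$ such that \eqref{eq: forget} holds for $(r,s)=(c,\epsilon)$. Let $\widetilde P\in\cM_{c,1}$ follow $P^1$ on $[c,\epsilon]$ and continue with the conditional $P$-law of $X_{[\epsilon,1]}$ given $X_\epsilon$. It has the marginals $\mu_t$ and agrees with $P$ on $[\epsilon,1]$. Decompose $\widetilde P$ by Lemma~\ref{lem: Choquet}, let $K$ be a parametrization, and set
\[
g(x,u)\triangleq E^{K_{x,u}}[\xi],\qquad\bar g(x)\triangleq\int_0^1g(x,u)\,du,\qquad g_0\triangleq g-\bar g.
\]
With $\varphi(z)\triangleq E^P[\xi\mid X_\epsilon=z]$, we have $\bar g(x)=E^{P^1}[\varphi(X_\epsilon)\mid X_c=x]$ and $m=\int\varphi\,d\mu_\epsilon$. Testing \eqref{eq: forget} with $(x,z)\mapsto\sgn(\bar g(x)-m)\varphi(z)$ yields
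\begin{equation} \label{eq: first}
\int|\bar g-m|\,d\mu_c\le\eta.
\end{equation}

\smallskip
\emph{Step 2: The interval $[b,c]$.}
Apply (d) with $\eta^2$ in place of $\eta$ to get $b$, $P^2$ and $\pi$, and let $L$ be a parametrization of this mixture. Take a refining sequence of finite Borel partitions of $\Omega_{b,c}$ that separates points. Along it, $\sum_AR(A)^2$ decreases to $\sum_yR(\{y\})^2$. Hence, one of these partitions, say $\mathcal A$, satisfies
\[
\int\sum_{A\in\mathcal A}R(A)^2\,\pi(dR)<\eta^2.
\]
For $\psi\colon\Omega_{b,c}\to[0,1)$ constant on the cells of $\mathcal A$, put
\[
\Delta_\psi(x,v,w)\triangleq\int g_0\big(y(c),w\oplus\psi(y)\big)\,L_{x,v}(dy).
\]
Choose the values of $\psi$ on the cells independently and uniformly at random. If $y$ and $y'$ lie in different cells, the integrands at $y$ and $y'$ are independent and centered. Since $|g_0|\le2$, the mean of $\Delta_\psi(x,v,w)^2$ is at most $4\sum_AL_{x,v}(A)^2$. By Fubini's theorem and the Cauchy--Schwarz inequality, we can fix a deterministic $\psi$ with
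\begin{equation} \label{eq: second}
\int|\Delta_\psi|\,d(\mu_b\otimes\lambda\otimes\lambda)\le2\eta.
\end{equation}

\smallskip
\emph{Step 3: The interval $[0,b]$.}
Take $a\in(0,b)$ and $P^3\in\cM(\mu)$ such that $\mu_a$ has no atoms and \eqref{eq: forget} holds for $(r,s)=(a,b)$. Let $\rho_z$ be the conditional $P^3$-law of $X_a$ given $X_b=z$, and set
\[
G\triangleq\{\rho_{X_b}(\{X_a\})=0\}\in\cF^\circ_b.
\]
The Borel set $\{(x,z)\colon\rho_z(\{x\})>0\}$ has a countable section for every $z$, so it is $\mu_a\otimes\mu_b$-null. Thus, $P^3(G^c)\le\eta$. Given $G$ and $X_b$, the law of $X_a$ has no atoms. Embed $\bR^d$ into $\bR$ by a Borel injection, apply the conditional distribution function, and separate the even and odd binary digits. This produces Borel functions $V$ and $W$ of $(X_a,X_b)$ such that, given $G$, the pair $(V,W)$ has law $\lambda\otimes\lambda$ and is independent of $X_b$.

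\smallskip
\emph{Step 4: Definition of $Q$.}
On $[0,b]$, let $Q$ agree with $P^3$. Put
\[
U\triangleq W\oplus\psi(X_{[b,c]}),
\]
and prescribe the following conditional laws:
\[
\begin{array}{l|cc}
&\text{on }G&\text{on }G^c\\ \hline
X_{[b,c]}\text{ given }\cF^\circ_b\rule{0pt}{2.8ex}&L_{X_b,V}&\int_0^1L_{X_b,v}\,dv\\[1mm]
X_{[c,1]}\text{ given }\cF^\circ_c&K_{X_c,U}&\int_0^1K_{X_c,u}\,du.
\end{array}
\]
By Step~3, the conditional law of $X_{[b,c]}$ given $(X_b,\1_G)$ is $\int_0^1L_{X_b,v}\,dv$. Hence, $X_{[b,c]}$ has the same law as under $P^2$. Given $G$, the variable $W$ is uniform and independent of $(V,X_{[b,c]})$, so that $U$ is uniform and independent of $X_{[b,c]}$. Consequently, the conditional law of $X_{[c,1]}$ given $(X_c,\1_G)$ is $\int_0^1K_{X_c,u}\,du$, and $X_{[c,1]}$ has law $\widetilde P$. Moreover,
\begin{equation} \label{eq: domination}
Q\big(G,\,(X_b,V,W)\in\cdot\,\big)\le\mu_b\otimes\lambda\otimes\lambda,\qquad Q\big(G,\,(X_c,U)\in\cdot\,\big)\le\mu_c\otimes\lambda.
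\end{equation}
Thus, a.s., the laws in the table are martingale laws that start in the current position, and on $G$ they are extreme. It follows that $Q\in\cM(\mu)$ and that $Q$ agrees with $P$ on $[\epsilon,1]$.

\smallskip
\emph{Step 5: The hedging error.}
Let $Z$ be as in \eqref{eq: error}. Lemma~\ref{lem: conditioning}~(ii), applied on $[c,1]$ and on $[b,c]$, shows that $Z=E^Q[Z\mid\cF^\circ_b]$ a.s. on $G$. Hence,
\[
E^Q[\xi Z]=E^Q[(\xi-m)Z]\le2Q(G^c)+E^Q\Big[\1_G\,\big|E^Q[\xi\mid\cF^\circ_b]-m\big|\Big].
\]
On $G$, we have $E^Q[\xi\mid\cF^\circ_c]=g(X_c,U)$ and therefore
\[
E^Q[\xi\mid\cF^\circ_b]-m=\int\big(\bar g(y(c))-m\big)\,L_{X_b,V}(dy)+\Delta_\psi(X_b,V,W).
\]
By \eqref{eq: first}, \eqref{eq: second} and \eqref{eq: domination}, we obtain $E^Q[\xi Z]\le2\eta+\eta+2\eta$.
\end{proof}

We now prove (b) and (c) together. Let $\mathcal C$ be either $\cM(\mu)$, or the set of calibrated models that agree with a given $P_0\in\cM(\mu)$ on $[\epsilon_0,1]$, where $\epsilon_0\in(0,1)$ is rational. In both cases $\mathcal C$ is a nonempty compact metrizable space.

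Let $\xi$ be a test function on $\Omega$. For $H\in\cH$, the variable $|\xi-H|$ is a continuous function of finitely many rational coordinates with at most linear growth. As the marginals are fixed, $Q\mapsto E^Q|\xi-H|$ is continuous. Hence, the sets
\[
O_{\xi,n}\triangleq\{Q\in\mathcal C\colon e_\xi(Q)<1/n\}
\]
are open in $\mathcal C$. They are also dense. Indeed, let $P\in\mathcal C$. Since $X_0=x_0$, we may regard $\xi$ as a function of $X_{[\epsilon,1]}$ for all small $\epsilon$. For such $\epsilon$, Lemma~\ref{lem: key} gives $Q_\epsilon\in O_{\xi,n}$ that agrees with $P$ on $[\epsilon,1]$, and $Q_\epsilon\to P$ as $\epsilon\searrow0$.

The test functions span a dense subspace of every $L^1(Q)$. By Lemma~\ref{lem: Douglas} and the Jacod--Yor theorem, the countable intersection $\bigcap_{\xi,n}O_{\xi,n}$ is the set of complete models in $\mathcal C$. Baire's theorem shows that it is a dense $G_\delta$. This proves (b) and (c), and with them Theorem~\ref{theo: equivalence}.\qed

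\subsection{Proof of Proposition~\ref{prop: forget}}
From now on, $d=1$ and $\mu_t$ has no atoms for $0<t\le t_*$. For sets, $A<A'$ means that $x<x'$ for all $x\in A$ and $x'\in A'$. The model in the next lemma is in essence that of \cite{Kellerer,LowtherFit}. We build it from the sweeping steps of R.~V.~Chacon and J.~B.~Walsh \cite{CW}, using the composition formula for totally positive kernels \cite{Karlin}.

\begin{lemma} \label{lem: TP}
There is a $P^*\in\cM(\mu)$ such that, for all rational $0<r<s\le t_*$, the law $\theta=\theta_{r,s}$ of $(X_r,X_s)$ satisfies
\begin{equation} \label{eq: TP}
\theta(A\times B')\,\theta(A'\times B)\le\theta(A\times B)\,\theta(A'\times B')
\end{equation}
for all intervals $A<A'$ and $B<B'$.
\end{lemma}

\begin{proof}
Call a Markov kernel $k$ on $\bR$ \emph{totally positive} if
\[
k(x,B')k(x',B)\le k(x,B)k(x',B')\quad\text{for all }x<x'\text{ and Borel sets }B<B'.
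\]
As $\{y<y'\}$ is a countable disjoint union of rectangles, this means that the signed measure $\kappa(dy,dy')\triangleq k(x,dy)k(x',dy')-k(x,dy')k(x',dy)$ is nonnegative on $\{y<y'\}$. The property is stable under composition, because
\begin{align*}
&kl(x,B)\,kl(x',B')-kl(x,B')\,kl(x',B)\\
&\qquad=\int_{\{y<y'\}}\big(l(y,B)l(y',B')-l(y,B')l(y',B)\big)\,\kappa(dy,dy').
\end{align*}
The \emph{sweep} of a bounded open interval is the martingale kernel that sends its points to the two endpoints and fixes all other points. It is totally positive. Indeed, the order of $x<x'$ can only be reversed if both lie in the interval, and the probability of the upper endpoint increases with the starting point.

Let $u_t(x)\triangleq\int|x-y|\,\mu_t(dy)$ be the potential of $\mu_t$. It is convex in $x$ and nondecreasing in $t$. If $u$ is a potential and $\ell$ is affine with slope in $(-1,1)$, then $\{\ell>u\}$ is a bounded open interval or empty, and its sweep turns $u$ into $u\vee\ell$. Where $u_t>u_0$, the supporting lines of $u_t$ have slopes in $(-1,1)$. Hence, $u_t=u_0\vee\sup_j\ell_{t,j}$ for a sequence of such affine functions.

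Let $D_n$ be finite sets increasing to $\bQ\cap(0,1]$. By applying $n$ sweeps at each time in $D_n$, we obtain a Markov martingale $X^n$ that starts in $x_0$, has totally positive transition kernels, and has the potentials
\[
u^n_t=u_0\vee\max\{\ell_{q,j}\colon q\in D_n,\ q\le t,\ j\le n\}.
\]
For rational $t$, we have $u^n_t\nearrow u_t$. Thus, the laws of $X^n_t$ converge to $\mu_t$. They are dominated by $\mu_1$ in convex order, and so uniformly integrable. A weak limit point of $(X^n_t)_{t\in\bQ\cap[0,1]}$ therefore defines a $P^*\in\cM(\mu)$. The law of $(X^n_r,X^n_s)$ satisfies \eqref{eq: TP}, and this passes to the limit because $\mu_r$ and $\mu_s$ have no atoms.
\end{proof}

Fix rational $0<r<s\le t_*$, and let $A_1<\dots<A_n$ and $B_1<\dots<B_N$ be partitions of $\bR$ into intervals. Set $p_i\triangleq\mu_r(A_i)$ and discard the cells with $p_i=0$. Let $\nu_i$ be the $P^*$-law of $X_s$ given $\{X_r\in A_i\}$, with distribution function $F_i$ and mean $m_i=E[X_r\mid X_r\in A_i]$. Then $F\triangleq\sum_ip_iF_i$ is the distribution function of $\mu_s$.

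Let $i<j$. By \eqref{eq: TP}, if $\nu_j(B_l)>\nu_i(B_l)$, then $\nu_j(B_{l'})\geq\nu_i(B_{l'})$ for all $l'>l$. This holds for every partition $(B_l)$, and the differences sum to zero. It follows that $F_j\le F_i$ and
\[
\sum_l|\nu_i(B_l)-\nu_j(B_l)|\le2\|F_i-F_j\|_\infty,\qquad\|F_i-F_j\|_{L^1}=|m_i-m_j|.
\]
Let $\varpi$ be the modulus of continuity of $F$, which is uniformly continuous. As $F_i$ is monotone, $\|F_i-F\|_\infty\le\varpi(\delta)+\delta^{-1}\|F_i-F\|_{L^1}$ for all $\delta>0$. Therefore,
\begin{align*}
\sum_{i,l}|\theta_{r,s}(A_i\times B_l)-p_i\,\mu_s(B_l)|
&\le2\sum_{i,j}p_ip_j\|F_i-F_j\|_\infty\le4\sum_ip_i\|F_i-F\|_\infty\\
&\le4\varpi(\delta)+\frac4\delta\sum_{i,j}p_ip_j|m_i-m_j|\\
&\le4\varpi(\delta)+\frac8\delta\,E|X_r-x_0|.
\end{align*}
The supremum of the left side over all partitions is $\|\theta_{r,s}-\mu_r\otimes\mu_s\|$. Since $E|X_r-x_0|\to0$ as $r\searrow0$, we get \eqref{eq: forget} by choosing first $\delta$ and then $r$ small.\qed

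\subsection{Proof of Theorem~\ref{theo: main}}
In view of Theorem~\ref{theo: equivalence} and Proposition~\ref{prop: forget}, it remains to show that $P^*$ satisfies \eqref{eq: variation}. For $t\in(0,t_*]$, weak continuity implies that $X_{t-}$ has law $\mu_t$. So $X_{t-}=X_t$ a.s. by \eqref{eq: Jensen}. We first show that $X$ does not jump over mass, a property that underlies the almost continuous diffusions of \cite{LowtherFit,LowtherLim}.

\begin{lemma} \label{lem: no crossing}
$P^*$-a.s., for all $t\in(0,t_*)$, the closed interval with endpoints $X_{t-}$ and $X_t$ is $\mu_t$-null.
\end{lemma}

\begin{proof}
By symmetry, we only treat upward jumps. If the claim fails at $t$, there are rationals $X_{t-}<p<p'<q'<q<X_t$ such that $B\triangleq(p',q')$ has positive $\mu_t$-mass. As $v\mapsto\mu_v(B)$ is continuous on $(0,t_*]$, there are rationals $0<r<t<s<t_*$ with $\min_{v\in[r,s]}\mu_v(B)>0$. It thus suffices to fix such rationals and to show that a.s. no jump from $A\triangleq(-\infty,p)$ to $A'\triangleq(q,\infty)$ occurs in $(r,s)$.

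Let $r=v_0<\dots<v_n=s$ be equidistant, and set $\theta_i\triangleq\theta_{v_i,v_{i+1}}$. By \eqref{eq: TP},
\[
\theta_i(A\times A')\,\theta_i(B\times B)\le\theta_i(A\times B)\,\theta_i(B\times A').
\]
On the compact interval $[r,s]$, the process $X$ is continuous in probability and has atomless marginals. Hence, as $n\to\infty$, we have $\max_i\theta_i(B\times A')\to0$, while $\min_i\theta_i(B\times B)$ is eventually bounded away from zero. Further, $\sum_i\theta_i(A\times B)$ is at most the expected number of upcrossings of $[p,p']$, which is finite. Thus, $\sum_i\theta_i(A\times A')\to0$. If a path jumps from $A$ to $A'$ in $(r,s)$, then for every large $n$ there is an $i$ with $X_{v_i}\in A$ and $X_{v_{i+1}}\in A'$. Fatou's lemma finishes the proof.
\end{proof}

Let $X$ and $Y$ be independent with law $P^*$, on a space with probability measure $\mathbb P$. Then $N\triangleq X-Y$ is a martingale for the usual augmentation of their joint filtration. Condition on $X$. At each of its countably many jump times $t\in(0,t_*)$, the process $Y$ is a.s. continuous, and by Lemma~\ref{lem: no crossing} the value $Y_t$ lies a.s. outside the closed interval between $X_{t-}$ and $X_t$. The same is true with $X$ and $Y$ exchanged. Hence, a.s., every jump of $N$ in $(0,t_*)$ satisfies $N_{t-}N_t>0$.

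With $\sgn\triangleq\1_{(0,\infty)}-\1_{(-\infty,0]}$, the Meyer--Tanaka formula \cite[Section~IV.7]{Protter} reads
\begin{equation} \label{eq: Tanaka}
|N_t|=\int_0^t\sgn(N_{u-})\,dN_u+\sum_{0<u\le t}\big(|N_u|-|N_{u-}|-\sgn(N_{u-})\Delta N_u\big)+\Lambda_t,
\end{equation}
where the local time $\Lambda$ is continuous and nondecreasing with $\Lambda_0=0$. We have just seen that the sum vanishes for $t<t_*$. Let $\tau\triangleq\inf\{t\colon\Lambda_t>0\}\wedge(t_*/2)$. Then $|N_{\cdot\wedge\tau}|$ is a nonnegative local martingale started in zero, so it vanishes. On the other hand, a.s. $N_t\ne0$ for all rational $t\in(0,t_*]$, as the marginals have no atoms. Thus, a.s. $\tau=0$, i.e.,
\begin{equation} \label{eq: positive}
\Lambda_c>0\quad\text{a.s. for all }c>0.
\end{equation}

Fix $0<b<c<t_*$. On the event that $N$ has finite variation on $[b,c]$, the stochastic integral over $(b,c]$ in \eqref{eq: Tanaka} is a.s. the pathwise Stieltjes integral, see \cite[Theorem~IV.26]{Protter}. Take $C^1$ functions $f_n\to|\cdot|$ with $|f_n'|\le1$ and $f_n'\to\sgn$ pointwise. Apply the pathwise change of variables formula to $f_n(N)$ on $[b,c]$, and let $n\to\infty$. By dominated convergence, we obtain the increment of \eqref{eq: Tanaka} over $(b,c]$ without the local time. Hence, a.s. $\Lambda_b=\Lambda_c$ on this event. By independence and \eqref{eq: positive},
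\[
P^*(X\text{ has finite variation on }[b,c])^2\le\mathbb P(\Lambda_b=\Lambda_c)\longrightarrow\mathbb P(\Lambda_c=0)=0,\qquad b\searrow0.
\]
This is \eqref{eq: variation} for $c<t_*$, and hence for all $c$. Theorem~\ref{theo: main} follows.\qed

\end{document}
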